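# Multiple Meixner-Pollaczek polynomials without symmetry: an equilibrium problem for arbitrary exponential weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting zero distribution of multiple orthogonal polynomials with weights $e^{-n(V(x)-a_jx)}$, for any number of weights, arbitrary bounded exponents $a_j$, arbitrary multiplicities and any continuous confining $V$. The limit is the unique minimizer of a strictly convex energy, which comes from a static variational formula for the large $n$ limit of the Harish-Chandra-Itzykson-Zuber integral. For finitely many weights we obtain a logarithmic equilibrium problem governed by a finite system of equations and a curve of genus zero. For Meixner-Pollaczek weights, and for the weights of the inhomogeneous six-vertex model throughout the disordered regime, we compute the limiting density.

## 1 Introduction

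Bender, Delvaux and Kuijlaars [4] studied polynomials that are multiple orthogonal with respect to the two weights $e^{2t_jx}|\Gamma(\lambda+ix)|^2$. For $t_1=-t_2$ and diagonal multi-indices, they proved that the limiting zero distribution is the first component of the solution to a constrained vector equilibrium problem. The same type of problem describes random matrices with an even potential and a symmetric external source [6]. In both cases the symmetry places the second measure on the imaginary axis. An extension to the six-vertex model off the free fermion line was proposed in [4].

Less is known without symmetry. Building on [2], Martínez-Finkelshtein and Silva [15] treated two exponents and a polynomial potential. Assuming that the zeros stay bounded, they showed that subsequential limits come from vector critical measures, which are saddle points of an energy. Equally spaced exponents were studied in [9], and multiple Meixner polynomials for two weights in [1].

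A second line of work concerns the Harish-Chandra-Itzykson-Zuber integral. Its limit was predicted by Matytsin [16] and established by Guionnet and Zeitouni [12], in the form of an optimization problem over fluid flows. Guionnet [11] derived existence and uniqueness results for matrix models from it. See also [3], and [14] for its numerical evaluation. The existence of the limit in Theorem 2.2 below is therefore known, and our contribution there is the formula.

In this paper we remove all the restrictions of [4]: on the exponents, their number, the multi-indices and the weight. We give an energy that characterizes the zeros in general (Theorem 2.1), its logarithmic form for finitely many weights (Theorem 2.3), and its explicit minimizer for the weights of [4] (Theorem 2.4). The second measure of [4] is replaced by a matrix that solves a finite system of equations.

Our starting point is the differential equation of the Dunkl kernel [18], which has also been used for finite $n$ correlators [22]. It is a Knizhnik-Zamolodchikov equation, and the link between such equations and the BCS model is known [21]. The gap equation and the Lax matrix below are those of the mean field theory of that model and of the Gaudin magnet; see [19]. Our count of nodes is in the spirit of the theory of Harnack curves [13].

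## 2 Statement of results

### 2.1 Multiple orthogonal polynomials

For each $n$ let $\theta=(\theta_1,\dots,\theta_n)\in[-K,K]^n$, with repetitions allowed, and let $V_n:\mathbb R\to\mathbb R$ be continuous. We assume throughout that, for some $\varepsilon_0,C_0>0$,

$$\frac1n\sum_i\delta_{\theta_i}\to\tau\ \text{ weakly},\qquad V_n\to V\ \text{ locally uniformly},\qquad V_n(x)\ge (K+\varepsilon_0)|x|-C_0. \tag{2.1}$$

Let $P_n$ be the monic polynomial of degree $n$ such that

$$\int_{\mathbb R} P_n(x)\,x^k e^{-n(V_n(x)-ax)}\,dx=0,\qquad 0\le k<\#\{i:\theta_i=a\},\quad a\in\mathbb R. \tag{2.2}$$

The $n$ functions $x^ke^{nax}$ form a Chebyshev system. Hence $P_n$ exists, is unique and has real zeros [17]. We write $\rho_n$ for its normalized zero counting measure.

### 2.2 The equilibrium problem

Let $\mathcal P$ be the set of probability measures on $\mathbb R$ with finite first moment, equipped with the Wasserstein distance $W_1$. Put $I(\mu)=\iint\log|x-y|^{-1}d\mu\,d\mu$.

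Let $x(p)$ and $a(q)$, $0<p,q<1$, be the quantile functions of $\mu\in\mathcal P$ and of $\tau$. For $\phi\ge0$ on $(0,1)^2$ with $\int\phi^2dp\equiv\int\phi^2dq\equiv1$, put

$$\mathcal A(\phi)=\iint\Big(\int\phi(p,q)\phi(p',q)\,dq\Big)^2dp\,dp'\le 1 .$$

Define

$$H(s,\mu)=\sup_\phi\Big\{s\iint x(p)a(q)\phi(p,q)^2\,dp\,dq+\frac{\mathcal A(\phi)-1}{2}\Big\},\qquad F(\mu)=\int_0^1H(s,\mu)\frac{ds}{s}. \tag{2.3}$$

Since $\phi=1$ is allowed, $|H(s,\mu)|\le sK\int|x|\,d\mu$. Also, $F$ is $K$-Lipschitz on $\mathcal P$.

By the Cauchy-Schwarz inequality, averaging $\phi^2$ over the level sets of $x(\cdot)$ and $a(\cdot)$ does not decrease $\mathcal A$. So for $\tau=\sum_{j=1}^r\alpha_j\delta_{a_j}$ the supremum runs over vectors of measures on $\mathbb R$ with $\mu_1+\dots+\mu_r=\mu$ and $\mu_j(\mathbb R)=\alpha_j$:

$$H(s,\mu)=\sup\Big\{s\sum_ja_j\int x\,d\mu_j+\frac12\sum_{j,k}\Big(\int\sqrt{d\mu_j\,d\mu_k}\Big)^2-\frac12\Big\}. \tag{2.4}$$

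**Theorem 2.1** (Equilibrium problem). *Assume (2.1). The functional*

$$E(\mu)=I(\mu)+\int V\,d\mu-F(\mu)$$

*is strictly convex where it is finite, and has a unique minimizer $\nu$ in $\mathcal P$. The measures $\rho_n$ converge weakly to $\nu$.*

The term $F$ arises as follows. For $\mathbf x\in\mathbb R^n$, with $dU$ the Haar probability measure, let

$$S_n(\mathbf x)=\int_{U(n)}\exp\big(n\operatorname{Tr}(\operatorname{diag}(\theta)\,U\operatorname{diag}(\mathbf x)\,U^*)\big)\,dU .$$

**Theorem 2.2** (Spherical integral). *If $\frac1n\sum_i\delta_{x_i}\to\mu$ in $W_1$, then $n^{-2}\log S_n(\mathbf x)\to F(\mu)$.*

For example, if $\mu=\frac12(\delta_{-1}+\delta_1)$ and $\tau=\frac12(\delta_{-a}+\delta_a)$ with $a>0$, then $H=(sa)^2$ for $sa\le\frac12$ and $H=sa-\frac14$ otherwise. This is the Gross-Witten transition.

### 2.3 Finitely many weights

Let $\tau=\sum_{j=1}^r\alpha_j\delta_{a_j}$ with $r\ge2$, $\alpha_j>0$ and $a_1<\dots<a_r$, and put $A=\operatorname{diag}(a_j)$. Let $B$ be a real symmetric $r\times r$ matrix with trace zero and nonnegative off-diagonal entries. We call $B$ *positive* if these entries are all positive.

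Apply the Perron-Frobenius theorem to the irreducible blocks of $B$. It shows that the largest eigenvalue $\Lambda(x)$ of $xA+B$ is simple for real $x$ outside a finite set, with a nonnegative unit eigenvector $v(x)$. There are no exceptional $x$ if $B$ is positive. We say that $B$ solves the *gap equation* for $\mu$ if

$$\int v_j^2\,d\mu=\alpha_j,\qquad \int v_jv_k\,d\mu=B_{jk}\quad(j\ne k). \tag{2.5}$$

With a solution we associate the function $g$ given by $g(0)=0$ and

$$g'(x)=\langle v(x),Av(x)\rangle-\int\frac{1-\langle v(x),v(y)\rangle^2}{x-y}\,d\mu(y). \tag{2.6}$$

We call $\mu\in\mathcal P$ *unsplit* if it has no atoms and

$$\int\frac{d\mu(x)}{|x-x_*|}>a_r-a_1\quad\text{whenever }\mu((-\infty,x_*))=\alpha_1+\dots+\alpha_j\text{ for some }1\le j<r .$$

This holds, for instance, if $\mu$ has a density that is continuous and positive at these quantiles.

**Theorem 2.3** (Logarithmic form).

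*(a) The gap equation for $\nu$ has a solution for which $g$ is convex, $a_1\le g'\le a_r$, and $\nu$ minimizes $I(\rho)+\int(V-g)\,d\rho$ over $\rho\in\mathcal P$.*

*(b) If $\mu$ is unsplit, its gap equation has exactly one positive solution $B$. There are a real rational function $R(u)=x_0+\sum_{j=1}^r c_j/(u_j-u)$ with $c_j>0$, and a branch $\zeta$ of $R^{-1}$ mapping $\mathbb R$ onto a bounded interval between two consecutive poles, such that*

$$v_j(x)=\frac{\sqrt{c_j\zeta'(x)}}{|\zeta(x)-u_j|},\qquad \langle v(x),v(y)\rangle=\sqrt{\zeta'(x)\zeta'(y)}\,\frac{x-y}{\zeta(x)-\zeta(y)} . \tag{2.7}$$

*(c) An unsplit $\mu$ equals $\nu$ if and only if it minimizes, over $\rho\in\mathcal P$, the logarithmic energy*

$$E_B(\rho)=\tfrac12I(\rho)+\tfrac12I(\zeta_*\rho)+\int\Big(V-\Lambda+\sum_j\alpha_j\log|\zeta-u_j|\Big)d\rho ,$$

*where $\zeta_*\rho$ is the image of $\rho$ under $\zeta$.*

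Theorem 2.1 and part (a) need no further hypothesis. We prove the converse implication, contained in part (c), only for unsplit measures.

**Remark.** For $r=2$, let $x_1\pm ic$ be the branch points of $\Lambda$. For a positive solution, (2.5) becomes

$$\int\frac{d\mu(x)}{\sqrt{(x-x_1)^2+c^2}}=a_2-a_1,\qquad \int\frac{(x-x_1)\,d\mu(x)}{\sqrt{(x-x_1)^2+c^2}}=\alpha_2-\alpha_1 .$$

In the symmetric case of [4], comparing variational conditions shows that on the support of $\nu$, up to a constant, $g$ equals $2t|x|$ plus the potential of the second measure.

### 2.4 Meixner-Pollaczek weights and the six-vertex model

Take any number of weights $e^{2t_jx}|\Gamma(\lambda+ix)|^2$, with $\lambda>0$ and the $t_j$ in a compact subset of $(-\pi/2,\pi/2)$. After the scaling $x\mapsto nx$, Stirling's formula gives the conditions on $V_n$ in (2.1), with $V=\pi|x|$ and exponents $a_j=2t_j$.

The weights attached in [4] to the inhomogeneous six-vertex model are

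$$e^{t_jx}\,\frac{\sinh((\pi-2\gamma)x/2)}{\sinh(\pi x/2)},\qquad 0<\gamma<\pi/2,\quad |t_j|<\gamma .$$

They give $V=\gamma|x|$ and $a_j=t_j$. The free fermion line is $\gamma=\pi/4$. The next theorem covers both families.

**Theorem 2.4** (Density). *Assume (2.1) with $V=\gamma|x|$, $\gamma>0$. Let $\beta$ be the image of $\tau$ under $a\mapsto\tan(\pi a/2\gamma)$. The function*

$$\Phi(\omega)=\frac{\pi}{2\gamma}(1+\omega^2)\int\frac{d\beta(b)}{\omega-b}$$

*maps $\Omega=\{\operatorname{Im}\omega>0:\int(1+b^2)|\omega-b|^{-2}d\beta(b)<1\}$ conformally onto the upper half plane, and extends to a homeomorphism of the closures. With $\omega(x)$ its inverse, $\nu$ is absolutely continuous and*

$$\frac{d\nu}{dx}=\frac{\gamma}{\pi^2}\log\left|\frac{\omega(x)+i}{\omega(x)-i}\right| . \tag{2.8}$$

*If $\tau$ has $r$ atoms, the support consists of at most $r$ intervals. For two Meixner-Pollaczek weights with $n_j/n\to\alpha_j>0$, it consists of two intervals if and only if*

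$$(\alpha_1\cos^2t_2)^{1/3}+(\alpha_2\cos^2t_1)^{1/3}<|\sin(t_2-t_1)|^{2/3}. \tag{2.9}$$

For $r=1$ this is the equilibrium measure used in [7]. Condition (2.9) never holds in the case treated in [4]. It does hold for $\alpha_1=\alpha_2$, $t_1=0$ and $t_2$ near $\pi/2$.

### 2.5 Outline of the paper

Sections 3, 4, 5 and 6 contain the proofs of Theorems 2.2, 2.1, 2.3 and 2.4, respectively.

## 3 Proof of Theorem 2.2

### 3.1 Reduction to finitely many values

The exponent in $S_n$ is $n\sum\theta_ix_k|U_{ik}|^2$, and $(|U_{ik}|^2)$ is doubly stochastic. So $n^{-2}\log S_n$ is $K$-Lipschitz for $W_1$ in the empirical measure of $\mathbf x$. When all $|x_i|\le T$, it is also $T$-Lipschitz in the empirical measure of $\theta$. The functional $F$ has the same two properties.

We may therefore assume that $\mu=\sum_{p=1}^\ell m_p\delta_{X_p}$ and $\tau=\sum_{j=1}^r\alpha_j\delta_{a_j}$, and that $\mathbf x$ and $\theta$ take only these values. By (2.4), $H(s,\mu)$ is then the maximum of

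$$h_s(\pi)=s\sum_{p,j}X_pa_j\pi_{pj}+\frac12\sum_{p,q,j,k}\sqrt{\pi_{pj}\pi_{pk}\pi_{qj}\pi_{qk}}-\frac12 \tag{3.1}$$

over nonnegative matrices $\pi$ with row sums $m_p$ and column sums $\alpha_j$.

### 3.2 A linear differential equation

Let $\mathcal D(\mathbf x,\theta)$ be the Dunkl kernel of the symmetric group with multiplicity one. We use the following facts [18].

- It is analytic, invariant under simultaneous permutation of $\mathbf x$ and $\theta$, and satisfies
$$\partial_i\mathcal D+\sum_{k\ne i}\frac{\mathcal D-\mathcal D\circ(ik)}{x_i-x_k}=\theta_i\mathcal D,$$
where $(ik)$ exchanges $x_i$ and $x_k$.
- We have $\mathcal D(s\mathbf x,\theta)=\int e^{s\langle\mathbf y,\theta\rangle}dm_{\mathbf x}(\mathbf y)$, where $m_{\mathbf x}$ is a probability measure on the convex hull of the permutations of $\mathbf x$.
- The average of $\mathcal D(n\sigma\mathbf x,\theta)$ over all permutations $\sigma$ is $S_n(\mathbf x)$.

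The value $\mathcal D(ns\,\sigma\mathbf x,\theta)$ depends on $\sigma$ only through the table

$$N_{pj}=\#\{i:(\sigma\mathbf x)_i=X_p,\ \theta_i=a_j\}.$$

Denote it by $\Psi_N(s)$. By the second fact, $\log\Psi_N$ is convex, vanishes at $0$, and has derivative $O(n^2)$. Multiplying the $i$th equation by $x_i$ and summing gives

$$s\Psi_N'=ns\sum_{p,j}X_pa_jN_{pj}\,\Psi_N+\sum_{N'}c(N,N')(\Psi_{N'}-\Psi_N). \tag{3.2}$$

Here $N'=N-e_{pj}-e_{qk}+e_{pk}+e_{qj}$ with $p\ne q$ and $j\neq k$, the $e_{pj}$ are matrix units, and $c(N,N')=N_{pj}N_{qk}$. Let $\kappa_n(s)$ be the largest eigenvalue of the matrix acting on the right of (3.2).

**Lemma 3.1.** *For each $s>0$ we have $n^{-2}\kappa_n(s)\to H(s,\mu)$.*

*Proof.* The rates $c$ are reversible for the weights $1/\prod N_{pj}!$. So the matrix is similar to a symmetric one with the same diagonal and with off-diagonal entries

$$\sqrt{c(N,N')c(N',N)}=\sqrt{N_{pj}N_{qk}(N_{pk}+1)(N_{qj}+1)} .$$

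Terms with $p=q$ or $j=k$ contribute equally to $\sum\sqrt{N_{pj}N_{pk}N_{qj}N_{qk}}$ and to $\sum N_{pj}N_{qk}=n^2$. Hence row $N$ of the symmetric matrix has sum $n^2h_s(N/n)+O(n^{3/2})$. The largest eigenvalue is at most the largest row sum, which gives the upper bound.

For the lower bound, fix an admissible $\pi$ with positive entries. Consider the tables with $|N_{pj}-n\pi_{pj}|\le\sqrt n$ for all $p<\ell$, $j<r$. All but a fraction $O(n^{-1/2})$ of them have every neighbor in this set. So the Rayleigh quotient of its indicator function is $n^2(h_s(\pi)+o(1))$. Such $\pi$ are dense. ∎

### 3.3 Conclusion

Divide (3.2) by $\Psi_N$. For $|s|\le2$ and neighboring tables we obtain $\Psi_{N'}\le Cn^2\Psi_N$. Any two tables are joined by at most $n$ steps. Thus $f(s)=\log S_n(s\mathbf x)$ satisfies

$$|f(s)-\log\Psi_N(s)|=O(n\log n),$$

uniformly in $N$ and $|s|\le 2$.

Pair (3.2) with the positive left eigenvector for $\kappa_n(s)$. This shows that $\kappa_n(s)/s$ is a convex combination of the numbers $(\log\Psi_N)'(s)$, so it is $O(n^2)$. By convexity, for $0<s,\eta\le1$,

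$$\frac{f(s)-f(s-\eta)-O(n\log n)}{\eta}\le\frac{\kappa_n(s)}s\le\frac{f(s+\eta)-f(s)+O(n\log n)}{\eta}.$$

Take $\eta=n^{-1/2}$ and integrate. Since $f(0)=0$ and $f'=O(n^2)$,

$$f(1)=\int_0^1\kappa_n(s)\frac{ds}s+O(n^{3/2}\log n).$$

Lemma 3.1 and dominated convergence finish the proof. ∎

## 4 Proof of Theorem 2.1

Write $\Delta(\mathbf x)=\prod_{i<k}(x_k-x_i)$ and $\mu_n=\frac1n\sum\delta_{x_i}$. By the confluent Harish-Chandra formula, the determinant of the functions $x^ke^{nax}$ in (2.2) at the points $x_i$ is a nonzero constant times $\Delta(\mathbf x)S_n(\mathbf x)$.

### 4.1 Convexity

We use the following case of Skandera's inequalities [20], [10, Section 6]. Suppose all maximal minors of a real $n\times2n$ matrix have the same sign. Then the product of two complementary maximal minors is largest for the odd and the even columns.

Let $\mu,\mu'\in\mathcal P$ have finite logarithmic energy, and let $\mathbf x,\mathbf x'$ be independent samples of size $n$ from them. Sort the $2n$ points, and let $\mathbf y,\mathbf y'$ consist of the odd and the even ones. With $D=|\Delta|S_n$, the inequality gives

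$$D(\mathbf x)D(\mathbf x')\le D(\mathbf y)D(\mathbf y').$$

Put $J=\frac12I-F$. By Theorem 2.2 and the strong law for $U$-statistics, $n^{-2}\log D(\mathbf x)\to-J(\mu)$ almost surely, and likewise for $\mathbf x'$. The empirical measures of $\mathbf y$ and $\mathbf y'$ tend in $W_1$ to $\bar\mu=(\mu+\mu')/2$. Truncating the logarithm from below gives $\limsup n^{-2}\log D(\mathbf y)\le-J(\bar\mu)$, and likewise for $\mathbf y'$.

Hence $J$ is midpoint convex. It is continuous on segments, so it is convex. Since $I$ is strictly convex, so is $E=J+\frac12I+\int V\,d\mu$.

### 4.2 Concentration

Define $E_n$ and $Z_n$ by

$$e^{-n^2E_n(\mathbf x)}=\Delta(\mathbf x)^2S_n(\mathbf x)\prod_ie^{-nV_n(x_i)},\qquad Z_n=\int e^{-n^2E_n}\,d\mathbf x .$$

We have $n^{-2}\log S_n\le K\int|x|\,d\mu_n$ and $|x-y|\le(1+|x|)(1+|y|)$. Therefore

$$E_n(\mathbf x)\ge\frac{\varepsilon_0}2\int|x|\,d\mu_n-C_1 . \tag{4.1}$$

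We claim that if $\mu_n\to\mu$ weakly along a subsequence, then

$$\liminf E_n(\mathbf x)\ge E(\mu), \tag{4.2}$$

where $E=\infty$ outside $\mathcal P$. By (4.1) we may assume $\mu\in\mathcal P$. Let $\mathbf x^T$ and $\mu^T$ be the projections onto $[-T,T]$, and put $V_{n,T}=V_n-K(|x|-T)_+$. The Lipschitz bound for $S_n$ gives

$$E_n(\mathbf x)\ge\iint\Big[\min\Big(\log\frac1{|x-y|},T\Big)+\frac{V_{n,T}(x)+V_{n,T}(y)}2\Big]d\mu_n\,d\mu_n-\frac{\log S_n(\mathbf x^T)}{n^2}-\frac Tn .$$

The integrands are bounded below uniformly in $n$, and converge locally uniformly. By Theorem 2.2, $n^{-2}\log S_n(\mathbf x^T)\to F(\mu^T)$. Letting $n\to\infty$ and then $T\to\infty$ proves (4.2).

The same arguments show that $E$ is weakly lower semicontinuous with tight sublevel sets. So it has a minimizer $\nu$, which is unique by Section 4.1.

If $\mu$ has a bounded, compactly supported density, Jensen's inequality for $\mu^{\otimes n}$ gives $\liminf n^{-2}\log Z_n\ge-E(\mu)$. Restricting $\nu$ to a large interval, normalizing and mollifying, we obtain

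$$\liminf n^{-2}\log Z_n\ge-E(\nu). \tag{4.3}$$

Fix $L$ large and a weak neighborhood $\mathcal U$ of $\nu$. Let $\mathcal B_n$ be the set where $\mu_n\notin\mathcal U$ or $\int|x|\,d\mu_n>L$. By (4.1), (4.2) and uniqueness, $\liminf_n\inf_{\mathcal B_n}E_n>E(\nu)$. By (4.1) again, for each $\eta>0$ and $z\in\mathbb C$,

$$\int\prod_i|z-x_i|\;e^{-\eta n^2E_n}\,d\mathbf x\le e^{\eta C_1n^2+o(n^2)} .$$

Taking $\eta$ small and using (4.3), we find $c>0$ such that for large $n$

$$Z_n^{-1}\int_{\mathcal B_n}\prod_i|z-x_i|\;e^{-n^2E_n}\,d\mathbf x\le e^{-cn^2}. \tag{4.4}$$

### 4.3 The zeros

By [8], $P_n(z)=Z_n^{-1}\int\prod_i(z-x_i)\,e^{-n^2E_n}d\mathbf x$. For nonreal $z$, the function $\log|z-x|$ is continuous and $o(|x|)$. So outside $\mathcal B_n$ its $\mu_n$-integral is as close as we like to its $\nu$-integral, provided $\mathcal U$ is small. With (4.4) this gives

$$\limsup\int\log|z-x|\,d\rho_n(x)\le\int\log|z-x|\,d\nu(x). \tag{4.5}$$

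The case $z=i$ shows that $(\rho_n)$ is tight. If $\rho$ is a limit point, then $u(z)=\int\log|z-x|\,d(\nu-\rho)(x)$ is harmonic in the upper half plane. It is nonnegative by (4.5) and Fatou's lemma. Since $\nu$ has a finite first moment,

$$u(iy)\le\frac12\int\log(1+x^2/y^2)\,d\nu(x)=o(1/y),\qquad y\to\infty .$$

Harnack's inequality gives $u(iy)\ge u(i)/y$ for $y\ge1$. Hence $u\equiv0$ and $\rho=\nu$. This proves the theorem.

Together with (4.5) and Fatou's lemma, it also shows that

$$\frac1n\log|P_n(z)|\to\int\log|z-x|\,d\nu(x),\qquad z\notin\mathbb R. \tag{4.6}$$

∎

## 5 Proof of Theorem 2.3

### 5.1 The spectral curve

**Lemma 5.1.** *For any $\mu\in\mathcal P$ the gap equation has at most one positive solution. A positive solution satisfies (2.7), the ratio $v_k/v_j$ is increasing for $j<k$, and*

$$g''(x)=\int\frac{1-\langle v(x),v(y)\rangle^2}{(x-y)^2}\,d\mu(y),\qquad a_1\le g'\le a_r . \tag{5.1}$$

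*Proof.* By Carathéodory's theorem, finitely many integrals against $\mu$ can be matched by a finitely supported probability measure. So to prove uniqueness, (2.7), monotonicity, and the identity in (5.1) at a given point, we may assume $\mu=\sum_{p=1}^\ell m_p\delta_{x_p}$ with $x_1<\dots<x_\ell$.

From now on $v_p$ and $v_q$ denote the vectors $v(x_p)$ and $v(x_q)$. Put

$$M=\sum_pm_pv_pv_p^T,\qquad L(z)=A+\sum_p\frac{m_pv_pv_p^T}{z-x_p}.$$

*Step 1: the real branches.* The matrix $v_pv_p^T$ commutes with $x_pA+B$, and $B-M$ is diagonal. Hence

$$[L(z),zA+B]=[M,A]+[A,B]=0 .$$

For real $z$, therefore, $v(z)$ is an eigenvector of $L(z)$, with eigenvalue

$$\xi_1(z)=\langle v(z),L(z)v(z)\rangle=g'(z)+\sum_p\frac{m_p}{z-x_p}.$$

The relation $\xi_1'=\langle v,L'v\rangle$ is the identity in (5.1).

The restriction of $L(z)$ to $v(z)^\perp$ has no poles. By Rellich's theorem its eigenvalues $\xi_2,\dots,\xi_r$ and its eigenvectors can be chosen analytic on $\mathbb R$. Near $z=\infty$ the $r$ eigenvalues of $L(z)$ are $a_j+\alpha_j/z+O(z^{-2})$.

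Let $\mathcal C\subset\mathbb P^1\times\mathbb P^1$ be the curve

$$\prod_p(z-x_p)\,\det(\xi-L(z))=0 .$$

It has degree $\ell$ in $z$ and degree $r$ in $\xi$. It has no component $z=\text{const}$, because the determinant has a pole at each $x_p$. By the expansion at infinity it has no multiple component, and $\xi$ is nonconstant on every component. So every component contains a pole of $\xi$, and hence the branch $\xi_1$. Thus $\mathcal C$ is irreducible.

*Step 2: the curve is unique.* Let $\tilde{\mathcal C}$ come from a second positive solution. The two curves are tangent at the $\ell$ points $(x_p,\infty)$ and at the $r$ points $(\infty,a_j)$.

On each interval $(x_p,x_{p+1})$, the function $\xi_1$ runs from $+\infty$ to $-\infty$. So it meets each of $\tilde\xi_2,\dots,\tilde\xi_r$ there. The same holds with the curves exchanged. Counted with multiplicity, this gives at least

$$2\ell+2r+2(\ell-1)(r-1)=2\ell r+2$$

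intersections. Bézout's theorem allows only $2\ell r$ for distinct irreducible curves. Hence $\mathcal C=\tilde{\mathcal C}$.

*Step 3: the curve is rational.* In the same way, $\xi_1$ meets $\xi_2,\dots,\xi_r$ at least $(\ell-1)(r-1)$ times. This number is the arithmetic genus of $\mathcal C$. So the geometric genus is zero, and there are no singular points other than these real crossings.

Choose a real coordinate $u$ on the normalization. Then $z=R(u)$ is real rational of degree $r$, and every point of $\mathbb R\cup\{\infty\}$ has $r$ distinct real preimages. We place $u=\infty$ on the branch $\xi_2$ and choose the orientation so that $R$ increases. Then $R$ has the form stated in Theorem 2.3(b), with $u_j$ lying over $(\infty,a_j)$. Let $\zeta$ be the inverse branch that corresponds to $\xi_1$.

*Step 4: the eigenvector.* The eigenprojection

$$\Pi=\frac{\operatorname{adj}(\xi-L)}{\partial_\xi\det(\xi-L)}$$

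is rational in $u$. The differential $\Pi\,dz$ is regular over nonreal $z$, where $\mathcal C$ is smooth. It is regular over real $z$ by Step 1.

At $u_j$, perturbation theory gives

$$\Pi_{jj}=1+O(z^{-2}),\qquad \Pi_{jk}=\Pi_{kj}=\frac{B_{jk}}{(a_j-a_k)z}+O(z^{-2})\quad(k\ne j),$$

and all other entries are $O(z^{-2})$. A differential on the sphere is determined by its principal parts, so

$$\Pi_{jj}\,dz=\frac{c_j\,du}{(u-u_j)^2},\qquad \Pi_{jk}\,dz=\frac{B_{jk}}{a_k-a_j}\,d\log\frac{u-u_j}{u-u_k}.$$

On the branch $\xi_1$ we have $\Pi=vv^T$. This gives the first formula in (2.7). The second follows by summing over $j$, since $\sum_jc_j/((u_j-u)(u_j-u'))=(R(u)-R(u'))/(u-u')$. For $j<k$, the formula for $\Pi_{jk}$ shows that $\log(v_k/v_j)$ has positive derivative.

Thus $\mathcal C$ determines $v$. In turn $v$ determines $B$, through (2.5), the eigenvalue equation and the trace condition. This proves uniqueness.

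Finally, return to general $\mu$. The function $v$ is Lipschitz on $\mathbb R$, so the integral in (2.6) tends to $0$ as $x\to\pm\infty$. Hence $g'$ increases from $a_1$ to $a_r$. ∎

### 5.2 The derivative of $F$

Call a finitely supported $\mu$ *generic* if no set has $\mu$-mass $\sum_{j\in Q}\alpha_j$ for a nonempty proper subset $Q\subset\{1,\dots,r\}$. Generic measures are dense in $\mathcal P$.

**Lemma 5.2.** *If $\mu=\sum m_p\delta_{x_p}$ is generic, its gap equation has a positive solution. Moreover $F$ is $C^1$ in the positions $x_p$, and $\partial F/\partial x_p=m_pg'(x_p)$.*

*Proof.* Let $s>0$ and let $\pi$ maximize (3.1). By genericity, the bipartite graph of its positive entries is connected. If the graph is not complete, there are indices with $\pi_{pj}=0$ and $\pi_{pk},\pi_{qk},\pi_{qj}>0$. Adding $\epsilon(e_{pj}+e_{qk}-e_{pk}-e_{qj})$ then increases $h_s$ by at least $c\sqrt\epsilon-O(\epsilon)$ with $c>0$, which is impossible. So all entries are positive.

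Write $\pi_{pj}=m_pv_{pj}^2$ with positive unit vectors $v_p$. The Lagrange conditions say that $v_p$ is an eigenvector of $sx_pA+B$, where $B$ is $M$ plus a diagonal matrix. A positive eigenvector belongs to the largest eigenvalue. So $B$, normalized to trace zero, is a positive solution of the gap equation with $sA$ in place of $A$.

By Lemma 5.1 the maximizer is unique. Hence it is continuous in $s$ and in the $x_p$. It is also semialgebraic in $s$, and therefore $C^1$ outside finitely many values of $s$. The envelope theorem gives $\partial_{x_p}H=sm_p\langle v_p,Av_p\rangle$, so

$$\frac{\partial F}{\partial x_p}=m_p\int_0^1\langle v_p,Av_p\rangle\,ds .$$

Put

$$\chi(s)=s\langle v_p,Av_p\rangle-\sum_{q\ne p}m_q\frac{1-\langle v_p,v_q\rangle^2}{x_p-x_q}.$$

Then $\chi(1)=g'(x_p)$. Also $\chi(0+)=0$, because $\mathcal A=\sum_{p,q} m_pm_q\langle v_p,v_q\rangle^2\to1$ as $s\to0$. It remains to prove $\dot\chi=\langle v_p,Av_p\rangle$, where the dot denotes $d/ds$.

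With $L_p=sA+\sum_{q\ne p}m_qv_qv_q^T/(x_p-x_q)$,

$$\dot\chi-\langle v_p,Av_p\rangle=2\langle\dot v_p,L_pv_p\rangle+2\sum_{q\ne p}m_q\Big\langle\dot v_q,\frac{\langle v_p,v_q\rangle}{x_p-x_q}v_p\Big\rangle. \tag{5.2}$$

The constant term of $L(z)v(z)=\xi_1(z)v(z)$ at $z=x_p$ gives $L_pv_p\equiv m_pv'(x_p)$ modulo $v_p$. Let $G$ be the diagonal matrix with entries $\zeta'(x_p)/(\zeta(x_p)-u_j)$. By (2.7),

$$v'(x_p)\equiv-Gv_p\pmod{v_p},\qquad \frac{\langle v_p,v_q\rangle}{x_p-x_q}\,v_p=\frac{\zeta'(x_p)}{\zeta(x_p)-\zeta(x_q)}\,v_q-Gv_q .$$

Since $\dot v_q\perp v_q$, the right side of (5.2) equals $-2\sum_qm_q\langle\dot v_q,Gv_q\rangle$, summed over all $q$. This vanishes because $\sum_qm_qv_{qj}^2=\alpha_j$ does not depend on $s$. ∎

### 5.3 Passage to general measures

**Lemma 5.3.** *Let $\mu_k\to\mu$ weakly in $\mathcal P$, where $\mu$ has no atoms, and let $B_k$ be a positive solution for $\mu_k$. Along a subsequence, $B_k$ converges to a solution $B$ for $\mu$, and $g_k'\to g'$ outside a finite set. If $\mu$ is unsplit, then $B$ is positive, the whole sequence converges, and $g_k'\to g'$ locally uniformly.*

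*Proof.* The off-diagonal entries lie in $[0,1]$. Suppose the $j$th diagonal entry minus the largest one tended to $-\infty$ along a subsequence. Then the $j$th component of the eigenvector would tend to zero locally uniformly, contradicting $\alpha_j>0$. So $(B_k)$ is bounded, and we pass to a limit $B$.

Away from the exceptional points of $B$, the eigenvectors converge locally uniformly together with their derivatives. Since $\mu$ has no atoms, we may pass to the limit in (2.5), in (2.6) and in the integral in (5.1).

If $B$ is irreducible, then $v>0$, and $B$ is positive by (2.5). Suppose $B$ is reducible. As all $\alpha_j>0$, each irreducible block carries $v(x)$ on some interval. By the monotonicity in Lemma 5.1, the blocks consist of consecutive indices and occur in increasing order.

So there are $j<r$ and $x_*$ such that $v(x)$ is supported in $\{1,\dots,j\}$ for $x<x_*$, and in the complement for $x>x_*$. Then $\mu((-\infty,x_*))=\alpha_1+\dots+\alpha_j$. By (5.1) for $\mu_k$ and Fatou's lemma,

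$$a_r-a_1\ge\iint\frac{1-\langle v(x),v(y)\rangle^2}{(x-y)^2}\,dx\,d\mu(y)\ge\int\frac{d\mu(y)}{|y-x_*|}.$$

Thus $\mu$ is not unsplit. For unsplit $\mu$, every limit point is therefore the unique positive solution. ∎

Approximating an unsplit $\mu$ by generic measures now proves Theorem 2.3(b).

**Lemma 5.4.** *If $\mu$ is unsplit and $\rho\in\mathcal P$, then as $\epsilon\downarrow0$,*

$$F(\mu+\epsilon(\rho-\mu))=F(\mu)+\epsilon\int g\,d(\rho-\mu)+o(\epsilon).$$

*Proof.* Let $X\sim\mu$ and $Y\sim\rho$. Choose finitely valued $X_k\to X$ and $Y_k\to Y$ in $L^1$, with the law of $X_k$ generic. For $0\le t\le1$ put $X_{k,t}=(1-t)X_k+tY_k$ and

$$\mu_{k,\epsilon,t}=(1-\epsilon)\operatorname{Law}(X_k)+\epsilon\operatorname{Law}(X_{k,t}).$$

For each $k$, the masses of sets belong to a finite list of affine functions of $\epsilon$. None of these takes a forbidden value at $\epsilon=0$. So all these measures are generic for $\epsilon$ outside a countable set.

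Atoms collide at only finitely many times $t$, and $F$ is Lipschitz. Hence Lemma 5.2 gives

$$F(\mu_{k,\epsilon,1})-F(\mu_{k,\epsilon,0})=\epsilon\int_0^1\mathbb E\big[(Y_k-X_k)\,g'_{k,\epsilon,t}(X_{k,t})\big]\,dt .$$

The functions $g'_{k,\epsilon,t}$ are bounded by $K$. By Lemma 5.3 they tend to $g'$ locally uniformly as $k\to\infty$ and $\epsilon\to0$, uniformly in $t$. So the last integral tends to $\mathbb E[g(Y)-g(X)]$. Continuity of $F$ removes the exceptional values of $\epsilon$. ∎

### 5.4 Proof of parts (c) and (a)

Let $\mu$ be unsplit. By (2.7) and partial fractions,

$$\frac{\langle v(x),v(y)\rangle^2}{x-y}=\frac{\zeta'(x)}{\zeta(x)-\zeta(y)}-\sum_j\frac{\zeta'(x)\,v_j(y)^2}{\zeta(x)-u_j}.$$

Insert this in (2.6), and use (2.5) and $\Lambda'=\langle v,Av\rangle$. We obtain

$$g(x)=\Lambda(x)-\sum_j\alpha_j\log|\zeta(x)-u_j|+\int\log\frac{\zeta(x)-\zeta(y)}{x-y}\,d\mu(y)+\text{const}.$$

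These logarithms grow at most logarithmically in $x$ and $y$. So $E$ and $E_B$ are finite on the same measures. By Lemma 5.4, they have the same one-sided derivative at $\mu$ in every direction $\rho-\mu$ along which they are finite. Both functionals are convex, so $\mu$ minimizes one exactly when it minimizes the other. This proves (c).

For (a), fix $\mu_0\in\mathcal P$ with a positive continuous density and $E(\mu_0)<\infty$. Let $\nu_\epsilon$ minimize $E$ on the weakly closed convex set $\{\rho\ge\epsilon\mu_0\}$. Then $\nu_\epsilon$ is unsplit; let $g_\epsilon$ be its function (2.6). By Lemma 5.4 and convexity, $\nu_\epsilon$ also minimizes $I(\rho)+\int(V-g_\epsilon)\,d\rho$ on that set.

Since $E(\nu_\epsilon)\le E((1-\epsilon)\nu+\epsilon\mu_0)\to E(\nu)$, we have $\nu_\epsilon\to\nu$ weakly. By Lemma 5.3, along a subsequence $g_\epsilon\to g$ locally uniformly, where $g$ belongs to a solution for $\nu$. The limit is convex and $a_1\le g'\le a_r$. Also $V-g_\epsilon\ge\varepsilon_0|x|-C_0$.

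Compare $\nu_\epsilon$ with $(1-\epsilon)\rho+\epsilon\mu_0$ and use lower semicontinuity. This gives

$$I(\nu)+\int(V-g)\,d\nu\le I(\rho)+\int(V-g)\,d\rho$$

for every $\rho\in\mathcal P$. ∎

## 6 Proof of Theorem 2.4

By Theorem 2.1, $\nu$ depends only on $V$ and $\tau$. After rescaling we may take $\gamma=\pi$, $e^{-nV_n(x)}=1/\cosh(\pi nx)$, and distinct $\theta_i$. Put $b_i=\tan(\theta_i/2)$. We claim that

$$P_n(z)=\frac{n!}{(2n)^n}\,\frac1{2\pi i}\oint\frac{e^{2nz\arctan u}}{\sqrt{1+u^2}}\prod_{i=1}^n(1-b_iu)\,\frac{du}{u^{n+1}}, \tag{6.1}$$

where the contour is a small circle around $0$. The right side is a monic polynomial of degree $n$. Moreover,

$$\int_{\mathbb R}\frac{e^{2nx\arctan u+n\theta_ix}}{\cosh\pi nx}\,dx=\frac1{n\cos(\arctan u+\theta_i/2)}=\frac{\sqrt{1+u^2}}{n\cos(\theta_i/2)\,(1-b_iu)} .$$

So its integral against the $i$th weight is a multiple of the coefficient of $u^n$ in a polynomial of degree less than $n$. This proves (6.1).

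Substitute $u=w/(2z)$. For large $|z|$, the phase is $w-\log w+O(1/z)$ up to a term independent of $w$, uniformly in $n$ and for $w$ near the unit circle. The steepest descent method thus applies with a single simple saddle point near $w=1$. By (4.6), for large nonreal $z$,

$$\int\log|z-x|\,d\nu(x)=\operatorname{Re}\Big[2z\arctan u-\log u+\int\log(1-bu)\,d\beta(b)\Big]-1-\log2,$$

where $u\sim1/(2z)$ is the critical point of the bracket. With $\omega=1/u$, the critical point equation is $z=\Phi(\omega)$. Differentiating in $z$ gives

$$\int\frac{d\nu(x)}{z-x}=2\arctan u=\frac1i\log\frac{\omega+i}{\omega-i}. \tag{6.2}$$

Next, note that

$$2\Phi(\omega)=\omega+\int\frac{(1+b^2)\,d\beta(b)}{\omega-b}+\int b\,d\beta(b).$$

We apply a result of Biane [5] to $\sigma=(1+b^2)\beta$. For a finite positive measure $\sigma$, the map $\omega\mapsto\omega+\int d\sigma(b)/(\omega-b)$ is conformal from $\{\operatorname{Im}\omega>0:\int|\omega-b|^{-2}d\sigma<1\}$ onto the upper half plane, and is a homeomorphism of the closures. The boundary of this domain is the graph of a continuous function on $\mathbb R$, which is positive exactly where $\int(y-b)^{-2}d\sigma(b)>1$.

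The segment $[0,i]$ does not meet $\Omega$. So (6.2) continues analytically to the whole upper half plane. Its right side extends continuously to $\mathbb R$, except at $z=\Phi(i)=0$. Its real part is bounded, so $\nu$ has no atom at $0$. Stieltjes inversion now gives (2.8), and the density is positive exactly where $\operatorname{Im}\omega(x)>0$.

Suppose $\beta=\sum_{j=1}^r\alpha_j\delta_{b_j}$, and put $p_j=\alpha_j(1+b_j^2)$. The function $\sum_jp_j(y-b_j)^{-2}$ is strictly convex between its poles and monotone outside them. So the support has at most $r-1$ gaps.

For $r=2$, the minimum between the poles is $(p_1^{1/3}+p_2^{1/3})^3/(b_2-b_1)^2$. There is a gap exactly when this minimum is less than $1$. With $b_j=\tan t_j$, this is (2.9). ∎
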